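\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ihd}{I_{h,\Delta}}
\newcommand{\mhd}{m_{h,\Delta}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Radial symmetry for a single disclination]{Radial symmetry and energy asymptotics for a thin elastic sheet with a single disclination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geometrically nonlinear plate energy of a free circular sheet of thickness $h$ with one positive disclination. If the deficit is below a numerical threshold and the sheet is thin, we prove that the minimizer is unique up to Euclidean motions and radially symmetric. In this case we expand the minimal energy up to an explicit term of order $h^{7/2}$, and we show that, away from the tip, the $W^{2,2}$ distance of the minimizer from the cone is of exact order $h^{3/4}$. For an arbitrary deficit, we prove that the coefficient of $h^2$ in the minimal energy has a limit and that almost minimizers converge strongly.
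\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and previous work}
An elastic disc from which a wedge has been removed, and which has been closed up again, carries the metric of a cone. The exact cone has infinite bending energy, so the sheet stretches near the tip. One expects the optimal shape to be a surface of revolution.

M\"uller and Olbermann \cite{MO} analyzed the radially symmetric problem in the von K\'arm\'an approximation. They pointed out that it is not known whether global minimizers are radially symmetric. Olbermann \cite{O16,O17,O18} then obtained energy bounds without a symmetry assumption. For the functional \eqref{eq:I} below, the best results known to us are those of \cite{O18}: the minimal energy is $2\pi\Delta^2h^2\log\frac1h+O(h^2)$, and deformations within $O(h^2)$ of the minimum converge weakly to the cone, away from the tip and up to Euclidean motions. This leaves open the term of order $h^2$, the rate of convergence, and the shape of minimizers at positive thickness.

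We settle all three points for small deficits. For arbitrary deficits we obtain the existence of the term of order $h^2$ and strong convergence.

\subsection{Statement of results}
Let $0<\Delta<1$ and $\tau=\sqrt{1-\Delta^2}$. The cone and its metric are
\[
y^\Delta(x)=(\tau x,\Delta|x|),\qquad g_\Delta=\hat x\otimes\hat x+\tau^2\hat x^\bot\otimes\hat x^\bot ,
\]
where $\hat x=x/|x|$. For $y\in W^{2,2}(B_1;\R^3)$ put $g_y=Dy^TDy$ and
\begin{equation}\label{eq:I}
\Ihd(y)=\int_{B_1}\left(|g_y-g_\Delta|^2+h^2|D^2y|^2\right)\d x,\qquad \mhd=\min \Ihd .
\end{equation}
The minimum exists by the direct method. For $0<\rho<1$ let
\[
d_\rho(y)=\inf_{R\in O(3),\,q\in\R^3}\|y-Ry^\Delta-q\|_{W^{2,2}(B_1\setminus B_\rho)} .
\]
The first result holds for every deficit.

\begin{theorem}\label{thm:1}
The quantity $\mhd/(2\pi\Delta^2h^2)-\log(\Delta/h)$ is bounded by a numerical constant for $0<h\le\Delta<1$. For every $\Delta\in(0,1)$ it has a limit $\gamma(\Delta)$ as $h\to0$. If $\Ihd(y^h)\le\mhd+o(h^2)$, then $d_\rho(y^h)\to0$ for every $0<\rho<1$.
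\end{theorem}

Under the weaker hypothesis $\Ihd(y^h)\le\mhd+O(h^2)$ of \cite{O18}, strong convergence fails. To see this, add $\e^2\sin(x_1/\e)e_3$ to a minimizer, with $\e=\e(h)$ very small.

We call $y$ \emph{radial} if $y(x)=(\lambda x,\zeta)$ with scalar functions $\lambda,\zeta$ of $|x|$. Our main result is the following.

\begin{theorem}\label{thm:2}
There is a numerical constant $\Delta_0\in(0,\frac12]$ with the following property. If $0<\Delta\le\Delta_0$ and $0<h\le\Delta_0\Delta$, then $\Ihd$ has a radial minimizer $y_h$, and every minimizer equals $Ry_h+q$ for some $R\in O(3)$, $q\in\R^3$. Moreover,
\[
\Ihd(y)-\mhd\ge\int_{B_1}|g_y-g_{y_h}|^2\d x\qquad\text{for all }y\in W^{2,2}(B_1;\R^3).
\]
\end{theorem}

Symmetry allows us to compute the next term in the energy and the optimal rate of convergence.

\begin{theorem}\label{thm:3}
Fix $0<\Delta\le\Delta_0$. As $h\to0$,
\begin{equation}\label{eq:exp}
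\mhd=2\pi\Delta^2h^2\left(\log\frac\Delta h+\gamma(\Delta)\right)-\pi\sqrt{\Delta\tau}\;h^{7/2}+o(h^{7/2}).
\end{equation}
For every $0<\rho<1$ there is $C=C(\rho,\Delta)$ such that, for small $h$,
\begin{equation}\label{eq:rate}
C^{-1}h^{3/4}\le d_\rho(y_h)\le Ch^{3/4},\qquad
d_\rho(y)^2\le C\left(\frac{\Ihd(y)-\mhd}{h^2}+h^{3/2}\right)
\end{equation}
whenever $\Ihd(y)\le\mhd+h^2$.
\end{theorem}

The constant $\Delta_0$ comes from a compactness argument and is not explicit. We do not know whether Theorems \ref{thm:2} and \ref{thm:3} hold for all $\Delta<1$.

\subsection{Scientific context}
The buckling of disclinations was studied by Seung and Nelson \cite{SN}. Kupferman, Maor and Padilla-Garza proved lower bounds for pure bending models \cite{KMP25} and scaling laws in three-dimensional elasticity for disclinations of either sign \cite{KMP26}. Conti and Dondl \cite{CD} established the scaling $h^2\log\frac1h$ for clamped d-cones. These works concern the leading order of the energy and do not identify minimizers. Radial symmetry cannot be taken for granted, since it is lost when the cone is indented far enough \cite{COT}.

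The term of order $h^{7/2}$ comes from a layer of width $\sqrt h$ at the free edge. Such layers are well known in the formal theory of plates \cite{FW,ESK}.

\subsection{Connection to Ginzburg--Landau vortices}
Several steps have counterparts in the theory of vortices. The existence of $\gamma(\Delta)$ follows from a monotonicity argument, as does the existence of the core energy in \cite{BBH}. For Theorem \ref{thm:2} we use the convexity of the membrane term in $g_y$ to reduce minimality to the positivity of a quadratic form, which we then factorize with the help of the radial solution. This strategy is due to Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} in the Ginzburg--Landau setting, and it was applied to gradient fields in dimension at least four in \cite{INN}. For recent symmetry results in two dimensions, see \cite{CLWY,DMSS}.

Our quadratic form is of fourth order, and the radial equations have oscillating solutions \cite{MO}, so we have no maximum principle. The two main new ingredients are the identity \eqref{eq:calib}, which treats all Fourier modes at once, and Lemma \ref{lem:ode}. The latter says that in the von K\'arm\'an limit, the radial curvature of the core is smaller in absolute value than its hoop curvature.

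\subsection*{Notation}
$B_r$ is the open disc of radius $r$ about the origin, $(r,\theta)$ are polar coordinates, and matrix norms are Frobenius norms. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathrm d\theta/2\pi)$, and $\|\cdot\|_K$ for the $L^2$ norm on an interval $K$. Unless stated otherwise, $C$ is a numerical constant, independent of both $h$ and $\Delta$.

\section{Proof of Theorem \ref{thm:1}}
We start from an exact decomposition of the energy on circles. Put
\[
t=\log\frac{\sqrt2\,\Delta r}{h},\qquad T=\log\frac{\sqrt2\,\Delta}{h},\qquad s=e^{2t},\qquad \delta(t)=e^{-t/2}.
\]
A dot denotes $\partial_t=r\partial_r$. To a deformation $y$ we associate
\[
U=y/r,\quad V=\partial_ry=\dot U+U,\quad X=\dot V,\quad Z=\dot U_\theta,\quad W=V+U_{\theta\theta},
\]
so that $r^2|D^2y|^2=|X|^2+2|Z|^2+|W|^2$. We also set
\[
A=\|V\|^2,\quad B=\|U_\theta\|^2,\quad P=\langle V_\theta,U_\theta\rangle,\quad N=\|U_{\theta\theta}\|^2-\|U_\theta\|^2 .
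\]
By Wirtinger's inequality $N\ge0$, and $N$ involves only the Fourier modes of order at least two. Using $V_\theta=Z+U_\theta$ and integrating by parts in $\theta$, we find
\begin{equation}\label{eq:kin}
\begin{gathered}
\dot A=2\langle X,V\rangle,\qquad \dot B=2\langle Z,U_\theta\rangle=2(P-B),\\
\dot P=-\langle X,U_{\theta\theta}\rangle+\|Z\|^2+P-B,\qquad \|W\|^2=A-2P+B+N .
\end{gathered}
\end{equation}
These identities extend from smooth maps to $W^{2,2}$ by approximation. Define
\begin{gather*}
a=\frac{A-1}{\Delta^2},\qquad b=\frac{B-\tau^2}{\Delta^2},\qquad \kappa=\frac{A-2P+B}{\Delta^2},\\
\eta=\frac{s}{2\Delta^4}\|g_y-g_\Delta\|^2+\frac{\|X\|^2+2\|Z\|^2+N}{\Delta^2}.
\end{gather*}
Jensen's inequality gives $\eta\ge\frac s2(a^2+b^2)$, and \eqref{eq:kin} gives
\begin{gather}
E_T(y):=\frac{\Ihd(y)}{2\pi\Delta^2h^2}=\int_{-\infty}^T(\eta+\kappa)\d t,\label{eq:E}\\
\kappa=1+a-b-\dot b,\qquad \Delta^2\dot\kappa=2\langle X,W\rangle-2\|Z\|^2 .\label{eq:kappa}
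\end{gather}
The integrand $\eta+\kappa$ is nonnegative. For smooth $y$, the quantity $\pi\Delta^2\kappa$ is the integral over $B_r$ of the linearized Gauss curvature used in \cite{O17,O18}. Formula \eqref{eq:E} replaces the isoperimetric inequality of those papers and retains the remainder. A similar rewriting for radial maps in the von K\'arm\'an model appears in \cite{MO}.

We write $\E(K)=\int_K\eta\d t$ and $\E(t)=\E([t,T])$. A \emph{layer} is an interval $K\subset[0,T]$ whose length $\delta$ equals $\delta(t)$ for some $t\in K$. On a layer, $s$ is comparable to $\delta^{-4}$, and hence
\begin{equation}\label{eq:ab}
\|a\|_K+\|b\|_K\le C\delta^2\E(K)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:trace}
On every layer $K$ we have
\[
\sup_K|\kappa-1|+\delta^{-1}\sup_K|b|\le C\left((\delta\E(K))^{1/2}+\E(K)\right).
\]
If $|\dot\kappa|\le3\sqrt{|\kappa|\eta}$ on $K$, the last term may be replaced by $\delta\E(K)$.
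\end{lemma}

\begin{proof}
Let $\Lambda=\sup_K|\kappa-1|$ and $\E=\E(K)$. Test the first identity in \eqref{eq:kappa} with a bump function of integral one supported in $K$. By \eqref{eq:ab}, a weighted mean of $\kappa-1$ is at most $C(\delta\E)^{1/2}$ in modulus.

Since $\|W\|^2\le\Delta^2(|\kappa|+\eta)$, the second identity gives $|\dot\kappa|\le2\sqrt{|\kappa|\eta}+3\eta$. Thus
\[
\Lambda\le C(\delta\E)^{1/2}(1+\Lambda)^{1/2}+3\E,
\]
and the term $3\E$ is absent under the additional hypothesis. Young's inequality yields the bounds for $\Lambda$. Finally,
\[
\sup_K|b|\le\delta^{-1/2}\|b\|_K+\int_K|\dot b|\d t\le C\delta^{3/2}\E^{1/2}+\delta\Lambda. \qedhere
\]
\end{proof}

By Lemma \ref{lem:trace} and Young's inequality, there is a numerical constant $t_*>0$ such that for $t_*\le t_0\le T-\delta(t_0)$,
\begin{equation}\label{eq:young}
\begin{gathered}
\int_{t_0}^T(|a|+|b|)\d t\le\tfrac16\E(t_0)+C\delta(t_0)^4,\\
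|b(t_0)|,\ |b(T)|\le\tfrac16\E(t_0)+C\delta(t_0)^3 .
\end{gathered}
\end{equation}
Together with \eqref{eq:kappa}, this gives
\begin{equation}\label{eq:outer}
\begin{split}
\int_{t_0}^T(\eta+\kappa-1)\d t&=\int_{t_0}^T(\eta+a-b)\d t+b(t_0)-b(T)\\
&\ge\tfrac12\E(t_0)-C\delta(t_0)^3 .
\end{split}
\end{equation}

The next lemma shows that $\E$ controls the distance from the cone.

\begin{lemma}\label{lem:rigid}
Let $0<\rho<1$, $T+\log\rho\ge0$ and $\E:=\E(T+\log\rho)\le\E_0$. Then $d_\rho(y)^2\le C(\rho,\Delta,\E_0)\,\E$.
\end{lemma}

\begin{proof}
In this proof constants depend on $\rho,\Delta,\E_0$, and norms are taken on $B_1\setminus B_\rho$. Split $y$ into its Fourier modes of order $0$, of order $1$, and of order at least $2$.

For the last part, $N$, $Z$ and $X$ control $U$ and all its derivatives up to order two. For the part of order $1$, $Z$ and $X$ control $\dot U$ and $\ddot U$. For the part of order $0$, $X$ controls $\partial_r^2y$. By Poincar\'e's inequality there is a map $\bar y=q+Lx+|x|v$, with $L\in\R^{3\times2}$ and $q,v\in\R^3$, such that $\|y-\bar y\|_{W^{2,2}}\le C\E^{1/2}$.

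We have $\|g_y-g_\Delta\|_{L^2}\le C\E^{1/2}$, so $Dy$ and $D\bar y$ are bounded in $L^4$. It follows that
\[
g_{\bar y}-g_\Delta=(L^TL-\tau^2\id)+L^Tv\otimes\hat x+\hat x\otimes L^Tv+(|v|^2-\Delta^2)\hat x\otimes\hat x
\]
has $L^2$ norm at most $C\E^{1/2}$. The right hand side is an injective linear function of the triple $(L^TL-\tau^2\id,\,L^Tv,\,|v|^2-\Delta^2)$, so this triple is $O(\E^{1/2})$. By polar decomposition, the matrix $(L/\tau\,|\,v/\Delta)$ lies within $C\E^{1/2}$ of $O(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\mu(T)=\min E_T-T$. The radial map with $\lambda=\tau$ and $\partial_r\zeta=\Delta\min(1,e^t)$ has
\begin{equation}\label{eq:ub}
E_T=T+\tfrac{13}{12}\qquad\text{for }T\ge0 .
\end{equation}
Let $t_*\le T'\le T-\delta(T')$ and $\rho=e^{T'-T}$. For any $y$, the map $\rho^{-1}y(\rho\,\cdot)$ is a competitor for $E_{T'}$, with the same function $U(t,\theta)$. Hence \eqref{eq:outer} implies
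\begin{equation}\label{eq:mono}
E_T(y)-T\ge\mu(T')+\tfrac12\E(T')-C\delta(T')^3 .
\end{equation}
Take $T'=t_*$, and recall that $\mu(T)\ge-T$ for all $T$. We see that $|\mu(T)|\le C$ for $T\ge0$.

Next, \eqref{eq:mono} gives $\liminf_{T\to\infty}\mu(T)\ge\mu(T')-C\delta(T')^3$. Letting $T'\to\infty$ shows that $\mu$ has a limit $\mu_\infty$. The first two claims follow, with $\gamma(\Delta)=\mu_\infty+\frac12\log2$.

If $E_T(y^h)-T\to\mu_\infty$, then \eqref{eq:mono} shows $\E(T+\log\rho)\to0$ for each fixed $\rho$. Lemma \ref{lem:rigid} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
The plan is to minimize among radial maps, to describe the resulting profile for small $\Delta$, and then to use this profile to bound the energy of an arbitrary map from below. Throughout this section, $\Delta\le\frac12$ and $T$ is large.

\subsection{Minimizers among radial maps}
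For a radial map $(\lambda x,\zeta)$, put $f=\partial_r\zeta/\Delta$, $c=\dot\lambda$ and $p=\lambda+c$. Then $N=0$ and
\begin{equation}\label{eq:rad}
\begin{gathered}
A=\Delta^2f^2+p^2,\qquad B=\lambda^2,\qquad \kappa=f^2+\frac{c^2}{\Delta^2},\\
\eta=\frac s2(a^2+b^2)+\dot f^2+\frac{\dot p^2+2c^2}{\Delta^2}.
\end{gathered}
\end{equation}
The map belongs to $W^{2,2}(B_1;\R^3)$ precisely if $f,c\in W^{1,2}(-\infty,T)$. Since $\dot c^2\le2\dot p^2+2c^2$, we have $|\dot\kappa|\le3\sqrt{\kappa\eta}$.

The class of radial maps is weakly closed, so $E_T$ has a minimizer $y_h$ in this class. We may assume $f\ge0$ and $\lambda(T)\ge0$. Until the end of Section \ref{sec:limit}, all quantities refer to $y_h$. From \eqref{eq:ub}, \eqref{eq:outer} and $\kappa\ge0$ we obtain
\begin{equation}\label{eq:global}
\int_{-\infty}^T\eta\d t+\int_{-\infty}^{t_*}f^2\d t\le C .
\end{equation}

Let $t^*\ge t_*$ be a sufficiently large numerical constant. We claim that on a layer $K\subset[t^*,T]$, with $\e=\E(K)^{1/2}$,
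\begin{equation}\label{eq:layer}
\begin{gathered}
|b|\le C\delta^{3/2}\e,\qquad|\kappa-1|\le C\delta^{1/2}\e,\qquad|c|\le C\Delta\delta^{1/2}\e,\\
\|\dot\kappa\|_K\le C\e,\quad\|\dot b\|_K\le C\delta\e,\quad\|c\|_K\le C\Delta^2\delta\e,\quad\|\dot c\|_K\le C\Delta\e .
\end{gathered}
\end{equation}
The bounds on $b$ and $\kappa-1$ follow from Lemma \ref{lem:trace} and $\e\le C$. They imply $\lambda\ge\frac12$ and the bounds on $\dot\kappa$ and $\dot b$. The bound on $\|c\|_K$ follows from $2\lambda c=\Delta^2\dot b$, the bound on $\|\dot c\|_K$ from \eqref{eq:rad}, and the pointwise bound on $c$ from these two. In particular, $f,\lambda,p\in[\frac12,2]$ on $[t^*,T]$.

Conversely, a radial profile can be recovered from small functions $\tilde a,\tilde b$ by
\begin{equation}\label{eq:recover}
\tilde\lambda=(\tau^2+\Delta^2\tilde b)^{1/2},\quad \tilde c=\partial_t\tilde\lambda,\quad\tilde\kappa=1+\tilde a-\tilde b-\partial_t\tilde b,\quad\tilde f=(\tilde\kappa-\tilde c^2/\Delta^2)^{1/2},
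\end{equation}
provided that the last radicand is positive. We use this to glue $y_h$ to the cone.

\begin{lemma}\label{lem:glue}
Let $K=[t_0,t_0+\delta]\subset[t^*,T]$, where $\delta=\delta(t_0)$. There is a radial map $\tilde y$ with $(\tilde f,\tilde\lambda)=(1,\tau)$ on $[t_0+\delta,T]$ such that
\begin{equation}\label{eq:glue}
E_T(y_h)-E_T(\tilde y)\ge\int_{t_0}^T(\eta+a-b)\d t-b(T)-C\E(K)-C\delta^4 .
\end{equation}
Moreover,
\begin{equation}\label{eq:decay}
\E(t)\le C\delta(t)^3\qquad\text{for }t^*\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff that equals $1$ near $t_0$ and $0$ near $t_0+\delta$, with $|\partial_t^i\chi|\le C\delta^{-i}$ for $i\le2$. On $K$ we apply \eqref{eq:recover} to $\tilde a=\chi a$, $\tilde b=\chi b$. For $t\le t_0$ we keep the profile of $y_h$. On $K$,
\[
\tilde\kappa-1=\chi(\kappa-1)-\dot\chi b,\qquad \tilde\lambda\tilde c=\chi\lambda c+\tfrac12\Delta^2\dot\chi b .
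\]
By \eqref{eq:layer}, these identities and their derivatives give
\[
|\tilde\kappa-1|+\Delta^{-1}|\tilde c|\le C\delta^{1/2}\e,\qquad \|\partial_t\tilde\kappa\|_K+\Delta^{-1}\|\partial_t\tilde c\|_K\le C\e .
\]
So $\tilde f\ge\frac12$ is well defined, $\|\partial_t\tilde f\|_K\le C\e$, and $\int_K\tilde\eta\le C\E(K)$. Now apply the equality in \eqref{eq:outer} to both maps. The terms $b(t_0)$ cancel, and we obtain \eqref{eq:glue}.

The decay follows by hole filling, as in \cite{Wid}. The left hand side of \eqref{eq:glue} is nonpositive, so \eqref{eq:young} gives $\frac23\E(t_0)\le C\E(K)+C\delta^3$. Hence
\[
\E(t_0+\delta)\le\vartheta\,\E(t_0)+C\delta^3
\]
with a numerical constant $\vartheta<1$. Enlarge $t^*$ so that $\vartheta e^{3\delta(t^*)/2}<1$. Then $\delta(t_i)^{-3}\E(t_i)$ stays bounded along the sequence $t_1=t^*$, $t_{i+1}=t_i+\delta(t_i)$. Since $\E(t)$ is nonincreasing, \eqref{eq:decay} follows.
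\end{proof}

Combining \eqref{eq:layer} and \eqref{eq:decay}, we get
\begin{equation}\label{eq:point}
|b|\le C\delta(t)^3,\quad |\kappa-1|+|f^2-1|+\Delta^{-1}|c|\le C\delta(t)^2\qquad\text{on }[t^*,T].
\end{equation}

Finally we record the Euler--Lagrange equations. Put $\alpha=sa$ and $\beta=sb$. Variations of $f$ and $\lambda$ give
\begin{equation}\label{eq:EL}
\begin{gathered}
\ddot f=(1+\alpha)f,\qquad \ddot p=\alpha p+3c-M,\qquad \dot M=M-3c+\beta\lambda,\\
\dot f(T)=\dot p(T)=M(T)=0,
\end{gathered}
\end{equation}
where the second equation defines $M$. The profile is smooth on $(-\infty,T]$. As a nonnegative and nontrivial solution of a linear second order equation, $f$ is positive. We set $n=\dot f/f$.

\subsection{The limit of small deficit}\label{sec:limit}
As $\Delta\to0$ and $T\to\infty$, the equations \eqref{eq:EL} turn into the radial von K\'arm\'an system. We first prove the key property of this system.

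\begin{lemma}\label{lem:ode}
Let $F>0$ and let $(n,F,u,G)$ solve
\begin{equation}\label{eq:vk}
\dot n=-u-n^2,\qquad\dot F=2nF,\qquad\dot u=sG,\qquad\dot G=F-1
\end{equation}
on $\R$, where $s=e^{2t}$. Assume that $(n,F,u)\to(1,0,-1)$ and $G=-t+O(1)$ as $t\to-\infty$. Assume also that $u=O(1)$, $n=O(\delta)$, $F-1=O(\delta^2)$ and $G=O(\delta^3)$ as $t\to+\infty$, where $\delta=\delta(t)$. Then $|n|<1$ on $\R$.
\end{lemma}

\begin{proof}
Define
\[
J=uG+n(F-1),\quad H=Fn^2+u(F-1)-\tfrac12sG^2,\quad \Pi=2nF\dot n+sG(F-1).
\]
Differentiating and using \eqref{eq:vk}, we find
\[
\dot J=sG^2+n^2(F+1),\qquad\dot H=-sG^2,\qquad\dot\Pi-\dot H=2F\dot n^2+s(F-1+G)^2 .
\]
All three functions tend to $0$ at $+\infty$, while $H\to1$ and $\Pi\to0$ at $-\infty$. The solution is real analytic, and neither $G$ nor $F-1+G$ vanishes identically. Therefore
\begin{equation}\label{eq:budget}
J<0,\qquad H<1,\qquad\Pi-H>-1\quad\text{on }\R,\qquad\int_\R2F\dot n^2\d t\le1 .
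\end{equation}

\emph{Step 1: $n>-1$.} Otherwise $n$ has a global minimum with $n\le-1$. At that point $u=-n^2$ and $0\le\ddot n=-sG$. The inequality $J<0$ becomes $F-1>|n||G|\ge|G|$. Hence
\[
\Pi-H=-n^2-s|G|\left(F-1-\tfrac12|G|\right)\le-1,
\]
which contradicts \eqref{eq:budget}.

\emph{Step 2: $n<1$.} Near $-\infty$ we have $G>0$, and hence $u>-1$. Let $f=\sqrt F$. The function $e^tf(n-1)$ vanishes at $-\infty$ and has derivative $-e^t(1+u)f$. So $n<1$ near $-\infty$.

Suppose that $n=1$ for the first time at $t_2$. Then $\dot n(t_2)\ge0$, so $u(t_2)\le-1$. Let $[t_-,t_+]$ be the component of $\{u\le-1\}$ that contains $t_2$. On this component $\dot n\ge1-n^2$, so $n\ge1$ on $[t_2,t_+]$. In particular $t_+$ is finite, and so is $t_-$.

Let $t_1$ be a minimum point of $u$ on $[t_-,t_+]$. The zeros of $u+1$ are isolated, so $t_1$ is a local minimum of $u$ on $\R$. Thus $G(t_1)=0$ and $F(t_1)\ge1$. From $J<0$ we infer $F(t_1)>1$ and $\sigma:=-n(t_1)>0$. In particular $t_1<t_2$.

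At $t_1$ we have $F\dot n=-u-H\ge1-H$ and $\Pi=-2\sigma F\dot n$. Consequently
\[
0<\Pi-H+1\le(1-H)(1-2\sigma),
\]
and $\sigma<\frac12$.

On $[t_1,t_2]$ the function $n$ increases, and it vanishes at some point $t_0$. On $[t_1,t_0]$,
\[
\partial_t\big(F(1-n^2)\big)=2nF(1-n^2-\dot n)\ge0,
\]
so $F(t_0)\ge F(t_1)(1-\sigma^2)>\frac34$. On $[t_0,t_2]$ the function $F$ increases. We conclude that
\[
\int_{t_0}^{t_2}2F\dot n^2\d t>\frac32\int_{t_0}^{t_2}(1-n^2)\dot n\d t=\frac32\int_0^1(1-n^2)\d n=1 .
\]
This contradicts \eqref{eq:budget}.
\end{proof}

\begin{lemma}\label{lem:conv}
Consider the maps $y_h$ along a sequence with $\Delta\to0$ and $T\to\infty$. After passing to a subsequence,
\[
\sup_{(-\infty,T]}\big(|\lambda-1|+|c|+|\dot p|+|n-n_\infty|\big)\to0,
\]
where $n_\infty:\R\to(-1,1)$ is continuous, $n_\infty(-\infty)=1$ and $n_\infty(+\infty)=0$. For each member of the sequence, $n$ is bounded and $c,\dot p,M\to0$ as $t\to-\infty$.
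\end{lemma}

\begin{proof}
\emph{Step 1: the region $t\ge t^*$.} On a layer $K\subset[t^*,T]$, the estimate \eqref{eq:decay} gives
\[
\|\dot f\|_K+\Delta^{-1}\|\dot p\|_K\le C\delta^{3/2},\qquad\|\alpha\|_K+\|\beta\|_K\le C\delta^{-1/2}.
\]
By \eqref{eq:EL}, the oscillation of $M$ on $K$ is at most $C+\delta\sup_K|M|$. The function $\mathcal T=p\dot f-f\dot p$ satisfies
\[
\dot{\mathcal T}=f(p-3c+M),\qquad\|\mathcal T\|_K\le C\delta^{3/2}.
\]
If $\sup_K|M|$ exceeds a large numerical constant, then $\dot{\mathcal T}$ has one sign on $K$ and $|\dot{\mathcal T}|\ge C^{-1}\sup_K|M|$. This forces $\|\mathcal T\|_K\ge C^{-1}\delta^{3/2}\sup_K|M|$. Hence in any case $|M|\le C$, and then $|\mathcal T|\le C\delta$.

It follows that $\|\ddot p\|_K\le C\delta^{-1/2}$, and so
\[
\dot p^2\le\delta^{-1}\|\dot p\|_K^2+2\|\dot p\|_K\|\ddot p\|_K\le C\Delta\delta .
\]
Since $n=(\mathcal T+f\dot p)/(fp)$, we have shown that
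\begin{equation}\label{eq:far}
|M|\le C,\qquad|\dot p|\le C\sqrt{\Delta\delta(t)},\qquad|n|\le C\delta(t)+C\sqrt{\Delta\delta(t)}\qquad\text{on }[t^*,T].
\end{equation}
Also, $\lambda\to1$ and $c\to0$ uniformly on $[t^*,T]$ by \eqref{eq:point}.

\emph{Step 2: the region $t\le t^*$.} By \eqref{eq:global}, $\|c\|_{W^{1,2}}\le C\Delta$. Hence $|c|\le C\Delta$ and $|\lambda|+|p|\le C(1+|t|)$. Again by \eqref{eq:global}, the $L^1$ and $L^2$ norms of $\alpha$, $\alpha p$ and $\beta\lambda$ on $(-\infty,t)$ are at most $Ce^{t/2}$.

Solving the equation for $M$ backwards from $T$ shows $M\in W^{1,2}(-\infty,T)$. Thus $\ddot p\in L^2$, and $c,\dot p,M\to0$ at $-\infty$. By \eqref{eq:EL} we have $\dot M+\ddot p=\alpha p+\beta\lambda$. Integrating this and inserting the result into the equation for $\ddot p$ yields
\[
\ddot c-4c=\alpha p-\int_{-\infty}^t(\alpha p+\beta\lambda)\d t' .
\]
The right hand side has $L^2(-\infty,t)$ norm at most $Ce^{t/2}$.

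This has two consequences. First, $\ddot p$ is bounded in $L^2(-\infty,t^*)$, so $|\dot p|\le C\sqrt\Delta$ by interpolation. Second, convolution with the fundamental solution $-\frac14e^{-2|t|}$ gives $|c|\le Ce^{t/2}$, since the remaining homogeneous part is a bounded multiple of $e^{2t}$. Together with $|c|\le C\Delta$, this shows $\int_{-\infty}^{t^*}|c|\to0$. So $\lambda\to1$ uniformly.

Now let $t$ be so negative that $\e:=\int_{-\infty}^t|\alpha|<1$. On $(-\infty,t)$ we have $\sup w^2\le\int(\dot w^2+w^2)$. Hence the form $\int(\dot w^2+(1+\alpha)w^2)$ lies between $1-\e$ and $1+\e$ times $\int(\dot w^2+w^2)$. Under the constraint $w(t)=1$, the first form is minimized by $f/f(t)$ with value $n(t)$, and the second has minimum $1$. Therefore
\begin{equation}\label{eq:near}
|n(t)-1|\le\e\le Ce^{t/2}.
\end{equation}

\emph{Step 3: passage to the limit.} Along a subsequence, $a$ and $b$ converge weakly in $L^2_{\rm loc}(\R)$. By \eqref{eq:global} and \eqref{eq:EL}, we may assume that $f$ converges in $C^1_{\rm loc}(\R)$. The function $\dot b=1+a-b-\kappa$ is bounded in $L^2_{\rm loc}$, so $c/\Delta=\Delta\dot b/(2\lambda)\to0$ in $L^2_{\rm loc}$. Moreover, $M-\alpha\to0$ in the sense of distributions. The limits, which we denote by the same letters, therefore satisfy
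\[
\ddot f=(1+\alpha)f,\qquad\dot\alpha=\alpha+\beta,\qquad f^2=1+a-b-\dot b .
\]
They are smooth. The limit $f$ is nonnegative, and nontrivial by \eqref{eq:point}, so it is positive. By \eqref{eq:far} and \eqref{eq:near}, $n$ converges to $n_\infty=\dot f/f$ uniformly on $(-\infty,T]$.

Put $F=f^2$, $u=-1-\alpha$ and $G=-a-b$. Since $\dot a=b-a$, the quadruple $(n_\infty,F,u,G)$ solves \eqref{eq:vk}. The hypotheses of Lemma \ref{lem:ode} at $+\infty$ follow from \eqref{eq:point} and \eqref{eq:far}; note that the bound on $M$ gives $|\alpha|\le C$ and $|a|\le C\delta^4$.

At $-\infty$ we have $n_\infty\to1$ and $f\in W^{1,2}(-\infty,0)$. Thus $F\to0$ and $G=-t+O(1)$. So $u$ has a limit, which is $-1$ because $\alpha\in L^2(-\infty,0)$. Lemma \ref{lem:ode} now gives $|n_\infty|<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
In this subsection, $f,\lambda,c,p,\alpha,\beta,M,n$ refer to $y_h$. The letters $U,V,X,Z,W,A,B,P,N$ refer to an arbitrary map $y\in W^{2,2}(B_1;\R^3)$. Define
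\[
\Q(y)=\int_{-\infty}^T\left(\|X\|^2+2\|Z\|^2+\|W\|^2+\alpha A+\beta B\right)\d t .
\]
This quadratic form is continuous on $W^{2,2}$, because $g_{y_h}-g_\Delta\in L^2$ and $Dy\in L^4$. Different Fourier modes are orthogonal with respect to it. Stationarity of $\sigma\mapsto E_T(\sigma y_h)$ at $\sigma=1$ means that $\Q(y_h)=0$. Expanding the membrane term about $g_{y_h}$, we therefore get
\begin{equation}\label{eq:diff}
\Ihd(y)-\Ihd(y_h)=\int_{B_1}|g_y-g_{y_h}|^2\d x+2\pi h^2\Q(y).
\end{equation}
We have to show that $\Q\ge0$ and to find its kernel.

For small $\Delta$ and large $T$ we have $\lambda\ge\frac12$ by Lemma \ref{lem:conv}, and we may define
\[
\ell=\frac c\lambda,\qquad k=\frac{np-\dot p}{\lambda},\qquad\psi=\frac M\lambda,\qquad\nu=-\psi-k(1+\ell).
\]

\begin{lemma}\label{lem:calib}
Let $y$ be smooth on $\overline{B_1}$ and affine near the origin. Then
\begin{equation}\label{eq:calib}
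\Q(y)=\int_{-\infty}^T\left(\|Y\|^2+2(1+k)\|Z-\ell U_\theta\|^2+(1-k^2)N\right)\d t,
\end{equation}
where $Y=X-nV-kU_{\theta\theta}$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:EL} give
\begin{align*}
\dot n&=1+\alpha-n^2,&\dot\ell&=(n-\ell)(1+\ell)-k,\\
\dot k&=1+\psi-2\ell-k(n+\ell),&\dot\psi&=(1-\ell)\psi-3\ell+\beta .
\end{align*}
Substituting $\psi=-\nu-k(1+\ell)$, we obtain
\begin{equation}\label{eq:ricc}
\begin{split}
\dot k&=1-\nu-k-nk-2(1+k)\ell,\\
\dot\nu&=2\nu-\beta-1+2k+k^2+2(1+k)(2\ell+\ell^2).
\end{split}
\end{equation}
Let $\Gamma=nA-2kP-\nu B$. We subtract $\dot\Gamma$ and the integrand of \eqref{eq:calib} from the integrand of $\Q$, using \eqref{eq:kin}, $\langle V,U_{\theta\theta}\rangle=-P$ and $\|U_{\theta\theta}\|^2=B+N$. All terms containing $X$, $\|Z\|^2$ or $N$ cancel. What remains is
\begin{multline*}
\big(1+\alpha-n^2-\dot n\big)A+2\big(\dot k-1+\nu+k+nk+2(1+k)\ell\big)P\\
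+\big(\dot\nu-2\nu+\beta+1-2k-k^2-2(1+k)(2\ell+\ell^2)\big)B,
\end{multline*}
and this vanishes by \eqref{eq:ricc} and the equation for $n$.

It remains to check the boundary terms. At $T$ we have $n=k=\nu=0$. Near $-\infty$, the functions $A=B=P$ are constant, and
\[
n-2k-\nu=(\dot p+M)/\lambda+(k-n)\ell\to0
\]
by Lemma \ref{lem:conv}. Hence $\int\dot\Gamma\d t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If no $\Delta_0$ has the stated property, then the conclusion fails along a sequence with $\Delta\to0$ and $T\to\infty$. We pass to the subsequence from Lemma \ref{lem:conv} and prove the conclusion for all its late members.

Both $\ell$ and $k-n=n\ell-\dot p/\lambda$ tend to zero uniformly. By the properties of $n_\infty$, there are fixed numbers $t_1\in\R$, $\sigma>0$ and a sequence $\e\to0$ such that
\begin{equation}\label{eq:k}
\begin{gathered}
|\ell|\le\e,\qquad|n|\le1+\e,\qquad-1+\sigma\le k\le1+\e\qquad\text{for }t\le T,\\
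k\ge\tfrac12\quad\text{for }t\le t_1+1,\qquad k\le1-\sigma\quad\text{for }t\ge t_1 .
\end{gathered}
\end{equation}
In the rest of the proof, constants may depend on $\sigma$.

\emph{Step 1: modes of order at least two.} Let $y$ be smooth, vanish near the origin, and contain only such modes. With $\Theta=\|U_{\theta\theta}\|$ we have $B\le\frac14\Theta^2$ and $\frac34\Theta^2\le N\le\Theta^2$. Put $\mathcal N=\int\Theta^2\d t$. Let $\mathcal S$ be the right hand side of \eqref{eq:calib} with $1-k^2$ replaced by its positive part. By \eqref{eq:k},
\begin{equation}\label{eq:S}
\Q(y)\ge\mathcal S-3\e\mathcal N,\qquad\int_{t_1}^T\Theta^2\d t\le C\mathcal S,\qquad\int\|Z\|^2\d t\le C\mathcal S+\e^2\mathcal N .
\end{equation}
To control $\Theta$ for $t\le t_1$, write $\xi=\langle Z,U_\theta\rangle=P-B$. By \eqref{eq:kin},
\[
k\Theta^2-nB=-\langle Y,U_{\theta\theta}\rangle+\|Z\|^2-\dot\xi-(1-n)\xi .
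\]
For $t\le t_1+1$ and small $\e$, the left hand side is at least $\frac15\Theta^2$. Multiply by a cutoff that equals $1$ for $t\le t_1$ and $0$ for $t\ge t_1+1$, and integrate by parts. This gives
\[
\int_{-\infty}^{t_1}\Theta^2\d t\le C\int\left((\|Y\|+\|Z\|)\Theta+\|Z\|^2\right)\d t .
\]
With \eqref{eq:S} we obtain $\mathcal N\le C\mathcal S+C\sqrt{\mathcal S\mathcal N}+C\e\mathcal N$. For small $\e$ it follows that $\mathcal N\le C\mathcal S$, and then that $\Q(y)\ge C^{-1}\mathcal N$.

\emph{Step 2: general maps.} Write $y=y^{\rm lo}+y^{\rm hi}$, where $y^{\rm lo}$ consists of the modes of order $0$ and $1$. For $y^{\rm lo}$ we have $N=0$. If $y$ is smooth and affine near the origin, Lemma \ref{lem:calib} and Step 1 yield
\begin{equation}\label{eq:pos}
\Q(y)\ge\int_{-\infty}^T\left(\|Y^{\rm lo}\|^2+2\sigma\|Z^{\rm lo}-\ell U^{\rm lo}_\theta\|^2+C^{-1}\|U^{\rm hi}_{\theta\theta}\|^2\right)\d t .
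\end{equation}
Such maps are dense in $W^{2,2}(B_1;\R^3)$, as one sees by cutting off the Taylor remainder of a smooth map near the origin. By the continuity of $\Q$ and Fatou's lemma, \eqref{eq:pos} holds for all $y\in W^{2,2}$. Now \eqref{eq:diff} shows that $y_h$ is a global minimizer, and it gives the inequality stated in the theorem.

\emph{Step 3: uniqueness.} Let $y$ be any minimizer. Then $g_y=g_{y_h}$ and $\Q(y)=0$. By \eqref{eq:pos}, $y^{\rm hi}=0$, the mode of order $1$ satisfies $\dot U=\ell U$, and the mode of order $0$ satisfies $\dot V=nV$. Hence
\[
y=q+\lambda Lx+\zeta v
\]
for some $L\in\R^{3\times2}$ and $q,v\in\R^3$, where $y_h=(\lambda x,\zeta)$. The $\theta\theta$, $r\theta$ and $rr$ components of $g_y=g_{y_h}$ give, in turn, $L^TL=\id$, $L^Tv=0$ and $|v|=1$. So $R=(L\,|\,v)\in O(3)$ and $y=Ry_h+q$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}
We fix $\Delta\le\Delta_0$ and allow constants to depend on it. For large $T$, Theorem \ref{thm:2} gives $\mu(T)=E_T(y_h)-T$. We first separate the edge from the core, and then compute the energy of the edge.

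\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{Step 1: separation.} Let $\mu_c(t)$ be the infimum of $E_T-T$ over radial maps with $(f,\lambda)=(1,\tau)$ on $[t,T]$. It does not depend on $T>t$, and hence $\mu_c(t)\ge\mu_\infty$.

Let $t^*+1\le t\le T-1$. The interval $[t-1,t]$ contains at least $C^{-1}\delta(t)^{-1}$ disjoint layers of the form $K=[t_0,t_0+\delta(t_0)]$. By \eqref{eq:decay}, one of them has $\E(K)\le C\delta(t)^4$ for $y_h$. Also,
\[
\int_{t-1}^T(|a|+|b|)\d t'\le C\delta(t)^2\E(t-1)^{1/2}\le C\delta(t)^{7/2}.
\]
So Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:sep}
\mu(T)\ge\mu_c(t)+\E(t)-b(T)-C\delta(t)^{7/2}.
\end{equation}
Letting $T\to\infty$ and using \eqref{eq:point}, we find
\begin{equation}\label{eq:muc}
\mu_\infty\le\mu_c(t)\le\mu_\infty+C\delta(t)^{7/2}.
\end{equation}

\emph{Step 2: lower bound.} From now on $\delta=\delta(T)$. In the variable $z=(t-T)/\delta\in[-1/\delta,0]$, put
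\[
w_T=\delta^{-3}b,\qquad\Phi_T=\delta^{-1}\dot f,\qquad\Psi_T=\delta^{-1}\dot p .
\]
By \eqref{eq:decay} and \eqref{eq:rad},
\[
C\ge\delta^{-3}\E(T-1)\ge\int_{-1/\delta}^0\left(\tfrac12e^{2\delta z}w_T^2+\Phi_T^2+\Delta^{-2}\Psi_T^2\right)\d z .
\]
By \eqref{eq:kappa}, \eqref{eq:decay} and \eqref{eq:point}, the derivative $w_T'=\delta^{-2}(1-\kappa)+\delta^{-2}(a-b)$ is bounded in $L^2_{\rm loc}$, and its second summand tends to zero. Along a subsequence, therefore, $w_T\to w$ locally uniformly on $(-\infty,0]$, while $\Phi_T\rightharpoonup\Phi$ and $\Psi_T\rightharpoonup\Psi$ in $L^2_{\rm loc}$.

We pass to the limit in the identities
\[
\dot\kappa=2f\dot f+2c\dot c/\Delta^2,\qquad 2\lambda c=\Delta^2\dot b,\qquad \dot p=\dot c+c,
\]
using $f\to1$, $\lambda\to\tau$ and $c=O(\delta^2)$. The result is
\[
\Phi=-\tfrac12w'',\qquad\Psi=\frac{\Delta^2}{2\tau}w'',\qquad\text{so that}\quad\Phi^2+\Delta^{-2}\Psi^2=\frac{(w'')^2}{4\tau^2}.
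\]
Thus $w\in W^{2,2}(-\infty,0)$. Lower semicontinuity, \eqref{eq:sep} with $t=T-1$, and \eqref{eq:muc} give, along the subsequence,
\[
\liminf\,\delta^{-3}\big(\mu(T)-\mu_\infty\big)\ge\mathcal F(w):=\int_{-\infty}^0\left(\frac{w^2}2+\frac{(w'')^2}{4\tau^2}\right)\d z-w(0).
\]

\emph{Step 3: upper bound.} Let $w\in C_c^\infty((-\infty,0])$. On $(-\infty,T-1]$ take an almost optimal profile for $\mu_c(T-1)$. On $[T-1,T]$ apply \eqref{eq:recover} to $\tilde a=0$ and $\tilde b=\delta^3w(z)$. For small $\delta$ the two pieces fit together. The second piece differs from the cone only on an interval of length $O(\delta)$, where
\[
\partial_t\tilde f=-\tfrac\delta2w''+O(\delta^2),\qquad\partial_t\tilde p=\frac{\delta\Delta^2}{2\tau}w''+O(\delta^2),\qquad\tilde c=O(\delta^2).
\]
The equality in \eqref{eq:outer} gives $\mu(T)\le\mu_c(T-1)+\delta^3\mathcal F(w)+O(\delta^4)$. By \eqref{eq:muc}, density and Step 2,
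\[
\delta^{-3}\big(\mu(T)-\mu_\infty\big)\to\min_{W^{2,2}(-\infty,0)}\mathcal F .
\]

The functional $\mathcal F$ is strictly convex. Its Euler--Lagrange equation is $w''''+2\tau^2w=0$, with $w''(0)=0$ and $w'''(0)=-2\tau^2$. The solution is
\[
w_0(z)=2\omega e^{\omega z}\cos\omega z,\qquad\omega=2^{-1/4}\tau^{1/2},
\]
and $\min\mathcal F=-\frac12w_0(0)=-\omega$. Since $\delta^3=(h/(\sqrt2\Delta))^{3/2}$, we have $2\pi\Delta^2h^2\omega\delta^3=\pi\sqrt{\Delta\tau}\,h^{7/2}$. This proves \eqref{eq:exp}.

\emph{Step 4: rates.} Let $T'=T+\log\rho$. By \eqref{eq:exp}, $|\mu(T)-\mu(T')|\le Ch^{3/2}$, where now $C=C(\rho,\Delta)$. Inserting this into \eqref{eq:mono} and applying Lemma \ref{lem:rigid}, we obtain both upper bounds in \eqref{eq:rate}.

For the lower bound, note that every limit $w$ in Step 2 minimizes $\mathcal F$, and so equals $w_0$. Since $w_0''\not\equiv0$, lower semicontinuity gives
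\[
\int_{B_1\setminus B_\rho}|\partial_r^2y_h|^2\d x\ge2\pi\Delta^2\int_{T'}^T\dot f^2\d t\ge C^{-1}\delta^3
\]
for small $h$. The derivative $\partial_r^2$ vanishes on every rigid copy of the cone. Hence $d_\rho(y_h)\ge C^{-1}h^{3/4}$.
\end{proof}

\end{document}
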